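\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cov}{\mathcal{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\wt}{\mathcal{W}}
\newcommand{\Hol}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Local polynomial reproductions on arbitrary sets and smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct stable local polynomial reproductions without Markov inequalities, doubling estimates or cone conditions. Given any finite dimensional function space on a separable metric space, and $n$ nodes drawn from any probability measure, there is a reproduction with Lebesgue constant as close to $1$ as desired whose support radius exceeds $\delta$ only on a set of expected measure $O(\cov(\delta)/n)$, where $\cov$ is the covering number. The resulting linear schemes are minimax optimal on compact subsets of $\R^N$, however irregular, for both exact and noisy data.

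On smooth manifolds we remove the exceptional set. A penalized, coordinate-free moving least squares method converges uniformly at the optimal order, together with its derivatives, and the constants do not depend on the ambient dimension. Without the penalty, the method is stable on every connected real analytic manifold but can diverge on a $C^\infty$ curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a separable metric space, and let $\varPi$ be a finite dimensional space of real Borel functions on $\Omega$ that contains the constants. Given finitely many nodes $\Xi\subset\Omega$ and a number $\Lambda>1$, we seek coefficients $a:\Xi\times\Omega\to\R$ and a small radius $\rho(z)$ with three properties:
\begin{itemize}
\item \emph{exactness:} $\sum_{\xi}a(\xi,z)p(\xi)=p(z)$ for every $p\in\varPi$;
\item \emph{stability:} $\sum_\xi|a(\xi,z)|\le\Lambda$;
\item \emph{locality:} $a(\xi,z)=0$ whenever $\dist(\xi,z)>\rho(z)$.
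\end{itemize}
The classical existence theorems, for spheres and Euclidean domains, rest on a Markov inequality and a cone condition \cite{JSW,We}. Hangelbroek, Rieger and Wright \cite{HRW} extended them to algebraic manifolds in $\R^N$. They used the result to analyze a moving least squares (MLS) method that fits ambient polynomials directly to a point cloud, with no charts or tangent planes. Their experiments suggest that this method also works on surfaces outside their theory, but they leave its accuracy and stability there unproved. They also note that the size of the ambient polynomial space is an obstacle when $N$ is large.

This article addresses both questions, in two settings.

\emph{Arbitrary sets.} We make no further assumption on $\Omega$ or $\varPi$. Let $\cov(\delta)$ be the number of sets of diameter $\delta$ needed to cover $\Omega$, and draw $n$ nodes independently from any probability measure $\mu$. Theorem \ref{T_main} gives a reproduction with
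\begin{equation}\label{E_intro}
\E\,\mu\{z:\rho(z)>\delta\}\le \frac{D\,\cov(\delta)}{n+1}\qquad\text{for all }\delta>0,
\end{equation}
where $D$ is bounded in terms of $\Lambda$ and $\dim\varPi$ alone. The theorem also has a deterministic form, valid for every point cloud. It follows that a linear, local and stable scheme attains the order $n^{-s/d}$ in probability for $s$-smooth functions on every compact subset of $\R^N$ with $\cov(\delta)=O(\delta^{-d})$. This includes polyhedral surfaces, cusps and fractals. Theorem \ref{T_minimax} shows that the error distribution is minimax optimal on each compact set and at each noise level.

\emph{Smooth manifolds.} On a $C^{m+1}$ submanifold of $\R^N$ we add a penalty to the MLS problem of degree $m$. Theorem \ref{T_manifold} gives uniform stability and the error bound $O(h^{m+1-j})$ for derivatives of order $j$, where $h$ is the fill distance. The constants are independent of $N$, and the shape functions come from a linear system whose size is that of the stencil. Section \ref{S_exact} shows that some regularization is necessary.

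\subsection{Reproductions at irregular nodes}
The radius $\rho$ is essentially the local density of DeVore and Ron \cite{DR}, and our coefficients are $\ell_1$-minimal formulas in the sense of Davydov and Schaback \cite{DS}. The new information is the distribution of $\rho$ in the absence of geometric hypotheses. Random nodes have been studied on regular domains and manifolds by Krieg and Sonnleitner \cite{KS1,KS2}, and for Euclidean MLS and its derivatives in \cite{TAS}.

When $\varPi$ consists of the constants, (\ref{E_intro}) is the familiar covering bound for nearest neighbors; see \cite{KP,KK}. For higher smoothness, distribution-free upper bounds for nonlinear estimators follow from entropy and least squares arguments \cite{AB,GKKW}. Those arguments do not produce a stable local reproduction. Our proof combines two known devices: norming subsets obtained by maximizing a determinant \cite{BBCL,Ba}, and the leave-one-out principle behind the sampling lemma of \cite{GW}.

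\subsection{Moving least squares}
High order MLS methods on general manifolds usually work in exact or estimated tangent coordinates \cite{SAL,JBKW,HPW}. Restricted positive definite kernels give a global, coordinate-free alternative \cite{FW}. Ambient local linear regression was studied by Bickel and Li \cite{BL}. Penalizing a local fit is an old idea, and for degree one our formula is a weighted version of the regularized weights of locally linear embedding \cite{RS,WW}. We are not aware of an earlier uniform stability theorem for ambient MLS of arbitrary degree beyond the algebraic case of \cite{HRW}.

\subsection{Outline}
Section \ref{S_background} fixes notation, and section \ref{S_norming} splits an arbitrary point cloud into norming layers. Section \ref{S_main} proves the main result for arbitrary sets and its optimality. Section \ref{S_MLS} treats MLS, first on arbitrary sets and then on smooth manifolds. Section \ref{S_exact} examines the unpenalized method on manifolds, including the truncated singular value decomposition used in \cite{HRW}.

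The two settings give different conclusions. On arbitrary sets the coefficients need not be continuous in $z$, and the constants for polynomial spaces depend on $N$. On smooth manifolds the penalized coefficients are smooth, but they reproduce polynomials only up to an error of the order of the method.

\section{Background}\label{S_background}

\subsection{Nodes and covering numbers}
Nodes form an indexed family, so repeated points count as different nodes. We write $M=\dim\varPi$, and $\Pol_m$ for the polynomials of degree at most $m$ on $\R^N$.

Let $\cov(\delta)$ be the least number of sets of diameter at most $\delta$ that cover $\Omega$. These sets can be taken to be Borel and disjoint. If $\Omega\subset\R^N$, then
\begin{equation}\label{E_cov}
\cov(\delta/\lambda)\le C_N\lambda^N\cov(\delta)\qquad(\lambda\ge1).
\end{equation}

For $s=j+\theta$, with $j\ge 0$ an integer and $0<\theta\le1$, let $\Hol^s$ be the unit ball of the H\"older space $C^{j,\theta}(\R^N)$. If $f\in\Hol^s$, $s\le m+1$ and $z\in\R^N$, Taylor's theorem gives $p\in\Pol_m$ with
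\begin{equation}\label{E_taylor}
|f(y)-p(y)|\le C|y-z|^s\qquad(y\in\R^N).
\end{equation}

\subsection{Norming sets}
Fix $\Lambda>1$. A finite family $F$ \emph{norms} a point $z$ if
$$|p(z)|\le\Lambda\max_{\xi\in F}|p(\xi)|\qquad\text{for all }p\in\varPi.$$
By the Hahn--Banach theorem, this is equivalent to the existence of $a\in\R^F$ with
\begin{equation}\label{E_rep}
\sum_{\xi\in F}a_\xi p(\xi)=p(z)\quad(p\in\varPi),\qquad \|a\|_1\le\Lambda.
\end{equation}
For $t\in\N=\{1,2,\dots\}$, we say that $F$ \emph{reproduces $z$ $t$-fold} if some $a$ satisfies both (\ref{E_rep}) and $\|a\|_\infty\le\Lambda/t$. Such a vector has $\|a\|_2^2\le\Lambda^2/t$, which will be used to average out noise. For $t=1$ the extra condition is automatic.

\section{Norming subsets and preliminary results}\label{S_norming}

Let $\varPi^\nu$ be the span of all products of $\nu$ elements of $\varPi$. Its dimension is at most $\binom{M+\nu-1}{\nu}$, a polynomial in $\nu$. Let $\nu\ge1$ be the least integer with $\dim\varPi^\nu\le\Lambda^\nu$, and put
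$$D:=\dim\varPi^\nu.$$
Then $D$ is bounded in terms of $M$ and $\Lambda$. For example, $\Lambda\ge M$ gives $D=M$.

The first lemma is standard \cite{BBCL,Ba}.

\begin{lemma}\label{L_subset}
Every nonempty finite family $S$ in $\Omega$ has a subfamily of at most $D$ members that norms every member of $S$.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_r$ be a basis for the restriction of $\varPi^\nu$ to $S$, so that $r\le D$. Choose $F=\{\zeta_1,\dots,\zeta_r\}\subset S$ to maximize $|\det(q_i(\zeta_j))|$. By Cramer's rule, the Lagrange functions for $F$ are bounded by $1$ on $S$. Hence $|q(z)|\le r\max_F|q|$ for $q\in\varPi^\nu$ and $z\in S$. Take $q=p^\nu$ and use $r\le\Lambda^\nu$.
\end{proof}

Repeating the selection gives reproductions that survive the deletion of nodes.

\begin{lemma}\label{L_layers}
Every finite family $S$ can be partitioned into layers $F_1,F_2,\dots$, each with at most $D$ members, so that the following holds for all $t,u\in\N$. If $T\subset S$ has $u$ members, and $z\in T$ lies outside the first $t+u-1$ layers, then $S\setminus T$ reproduces $z$ $t$-fold.
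\end{lemma}
\begin{proof}
Obtain $F_j$ by applying Lemma \ref{L_subset} to $S\setminus(F_1\cup\dots\cup F_{j-1})$. Each of the first $t+u-1$ layers norms $z$. At most $u-1$ of them meet $T$, because $z$ belongs to none of them. Choose $t$ layers that avoid $T$, and for each choose a vector satisfying (\ref{E_rep}). These vectors have disjoint supports, so their average satisfies (\ref{E_rep}) and has entries of modulus at most $\Lambda/t$.
\end{proof}

\section{Main result: local $\varPi$-reproductions for arbitrary sets}\label{S_main}

\subsection{The reproduction radius}
For nodes $\Xi=(\xi_1,\dots,\xi_n)$ and $z\in\Omega$, define
$$\rho_t(z):=\min\bigl\{\rho\ge0:\ \{\xi\in\Xi:\dist(\xi,z)\le\rho\}\text{ reproduces $z$ $t$-fold}\bigr\},$$
with $\min\emptyset=\infty$. If $\rho_t(z)<\infty$, consider the coefficient vectors that are admissible at this radius and have least $\ell_1$ norm. Let $a_t(\cdot,z)$ be the one with least $\ell_2$ norm. If $\rho_t(z)=\infty$, let $a_t(\cdot,z)$ select the first nearest node. Thus $\|a_t(\cdot,z)\|_1\le\Lambda$ at \emph{every} point, and exactness and locality hold wherever $\rho_t$ is finite.

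These objects are semialgebraic functions of the distances $\dist(\xi_i,z)$ and of the values of a basis of $\varPi$ at $z$ and the $\xi_i$. They are therefore jointly measurable in $(\Xi,z)$. The construction uses neither $\mu$ nor any information about the shape of $\Omega$.

\begin{theorem}\label{T_main}
Let $A_1,\dots,A_J$ be disjoint, bounded Borel subsets of $\Omega$, and let $t\in\N$. Define the exceptional set
$$Z(\Xi):=\bigcup_{j=1}^J\{z\in A_j:\rho_t(z)>\diam A_j\}.$$
\begin{enumerate}
\item For every finite family $\Xi$, at most $tDJ$ nodes $\xi$ belong to $Z(\Xi\setminus\{\xi\})$.
\item Let $\xi_1,\dots,\xi_n$ be independent samples from any Borel probability measure $\mu$ on $\Omega$. Then
$$\E\,\mu(Z(\Xi))\le\frac{tDJ}{n+1}.$$
\item In the setting of (2), for every $u\in\N$, with probability at least $1-e^{-u}$,
$$\mu(Z(\Xi))\le \frac{e^2\,tD\,(J+u)}{n}.$$
\end{enumerate}
In particular, for all $\delta>0$,
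\begin{equation}\label{E_tail}
\E\,\mu\{\rho_t>\delta\}\le\frac{tD\,\cov(\delta)}{n+1}.
\end{equation}
\end{theorem}

\begin{proof}
Consider any family $X$ of $n+u$ points. Call a subfamily $T$ with $u$ members \emph{bad} if all its members lie in $Z(X\setminus T)$. Split each $X\cap A_j$ into layers by Lemma \ref{L_layers}.

Suppose $T$ is bad and has $u_j\ge1$ members in $A_j$. The nodes of $(X\setminus T)\cap A_j$ are within distance $\diam A_j$ of these members, so they reproduce none of them $t$-fold. By Lemma \ref{L_layers}, $T\cap A_j$ lies in the first $t+u_j-1\le tu_j$ layers of $X\cap A_j$. These layers contain at most $tDu_j$ points.

For $u=1$ there are thus at most $tDJ$ bad singletons, which is (1). In general, the number of bad subfamilies is at most
$$\sum_{u_1+\dots+u_J=u}\ \prod_{j=1}^J\binom{tDu_j}{u_j}\le\binom{J+u-1}{u}(etD)^u.$$

Now let $X$ consist of $n+u$ independent samples from $\mu$. By Fubini's theorem, $\E[\mu(Z(\Xi))^u]$ is the probability that the last $u$ samples form a bad subfamily. By symmetry, this is the expected proportion of bad subfamilies among all $\binom{n+u}{u}$. For $u=1$ we obtain (2). For general $u$,
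$$\E[\mu(Z(\Xi))^u]\le(etD)^u\prod_{i=0}^{u-1}\frac{J+i}{n+1+i}\le\Bigl(\frac{etD(J+u)}{n}\Bigr)^u,$$
and Chebyshev's inequality for the $u$th moment gives (3). For (\ref{E_tail}), use a partition of $\Omega$ into $\cov(\delta)$ sets of diameter at most $\delta$.
\end{proof}

\subsection{Approximation}
Put $\mathcal{A}f(z):=\sum_\xi a_1(\xi,z)f(\xi)$. This operator is linear and has norm at most $\Lambda$ on bounded functions. Since it does not depend on the sets $A_j$, we are free to choose them to suit $f$.

For a bounded set $A$, let $A^+=\{y\in\Omega:\dist(y,A)\le\diam A\}$. Let $J(f,\epsilon)$ be the least number of bounded Borel sets $A$ that cover $\Omega$, each admitting some $p\in\varPi$ with $|f-p|\le\epsilon$ on $A^+$. This number measures the cost of adaptive piecewise approximation of $f$.

\begin{corollary}\label{C_oracle}
For every $\mu$, every Borel function $f$ and every $\epsilon>0$,
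$$\E\,\mu\bigl\{|f-\mathcal{A}f|>(1+\Lambda)\epsilon\bigr\}\le\frac{D\,J(f,\epsilon)}{n+1}.$$
\end{corollary}
\begin{proof}
Shrink the covering sets to make them disjoint; this can only shrink the sets $A^+$. If $z\in A$ is not exceptional, then $a_1(\cdot,z)$ is exact on $\varPi$ and supported in $A^+$. Hence $|f(z)-\mathcal{A}f(z)|=|(f-p)(z)-\mathcal{A}(f-p)(z)|\le(1+\Lambda)\epsilon$. Apply Theorem \ref{T_main}(2).
\end{proof}

\begin{corollary}\label{C_rates}
Let $\Omega\subset\R^N$ be compact, with $\cov(\delta)\le C_\Omega\delta^{-d}$ for $\delta\le1$ and some $d>0$. Let $\varPi=\Pol_m$. The following bounds hold with constants independent of $\mu$, $n$ and $f$.
\begin{enumerate}
\item If $0<s\le m+1$ and $0<q<d/s$, then
$$\E\sup_{f\in\Hol^s}\|f-\mathcal{A}f\|_{L_q(\mu)}^q\le Cn^{-sq/d}.$$
\item Let $r\le m+1$ be an integer, let $1\le v<\infty$ satisfy $rv>N$, and put $s=r-(N-d)/v$. If $0<q<d/s$, then
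$$\E\|f-\mathcal{A}f\|^q_{L_q(\mu)}\le Cn^{-sq/d}\|f\|^q_{W^r_v(\R^N)}.$$
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By (\ref{E_taylor}) and stability, $|f-\mathcal{A}f|\le C\min(\rho_1,1)^s$ for all $f\in\Hol^s$. By (\ref{E_tail}),
$$\E\int\min(\rho_1,1)^{sq}\,d\mu\le C\int_0^1\delta^{sq-1}\min\bigl(1,\delta^{-d}/n\bigr)\,d\delta\le Cn^{-sq/d}.$$

(2) We use the subdivision of Birman and Solomyak \cite{BS}. Let $\|f\|_{W^r_v}=1$ and $\epsilon\le1$. For a dyadic cube $Q$ of side $2^{-j}$, let $Q^*$ be the concentric closed cube of side $(1+2\sqrt N)2^{-j}$. It contains $(Q\cap\Omega)^+$. On $Q^*$, the Bramble--Hilbert lemma bounds the uniform distance from $f$ to $\Pol_m$ by
$$C2^{-j(r-N/v)}|f|_{W^r_v(Q^*)}.$$
Start with the unit cubes that meet $\Omega$. Bisect a cube whenever this bound exceeds $\epsilon$, keeping the children that meet $\Omega$.

The cubes $Q^*$ of one generation have bounded overlap. So the number of cubes bisected in generation $j$ is at most $C\min(2^{jd},2^{-j(rv-N)}\epsilon^{-v})$. The process terminates, and summing over $j$ gives $J(f,\epsilon)\le C\epsilon^{-d/s}$. Since $|f-\mathcal{A}f|\le C$ everywhere, integrating Corollary \ref{C_oracle} over $\epsilon$ proves the claim.
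\end{proof}

\subsection{Noisy data and optimality}
Let $\Omega\subset\R^N$ be compact, $\varPi=\Pol_m$ and $0<s\le m+1$. Suppose we observe $y_i=f(\xi_i)+\sigma g_i$. Here $\sigma\ge0$, and the $g_i$ are standard normal variables, independent of each other and of the nodes. Put
$$\beta(z):=\min\Bigl\{1,\ \min_{t\in\N}\bigl(\rho_t(z)^s+\sigma t^{-1/2}\bigr)\Bigr\}.$$
Only $t\le\Lambda n$ can give a finite radius, since the coefficients sum to $1$. If $\beta(z)<1$, let $t$ be the least minimizer and set $\hat f(z)=\sum_ia_t(\xi_i,z)y_i$. Otherwise set $\hat f(z)=0$. This estimator is linear in the data.

Let $z_*$ be a further independent sample from $\mu$. The minimax probability of an error larger than $\epsilon$ is
$$R_n(\epsilon):=\inf_{\tilde f}\ \sup_\mu\ \sup_{f\in\Hol^s}\ \Prob\bigl(|\tilde f(z_*)-f(z_*)|>\epsilon\bigr),$$
where $\tilde f$ ranges over all estimators, linear or not, and $\mu$ over all probability measures on $\Omega$.

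\begin{theorem}\label{T_minimax}
Suppose $\Omega$ has at least two points, and put
$$\Theta_n(\epsilon):=\min\Bigl\{1,\ \Bigl(1+\frac{\sigma^2}{\epsilon^2}\Bigr)\frac{\cov(\epsilon^{1/s})}{n}\Bigr\}.$$
For all $\mu$, all $f\in\Hol^s$ and all $\epsilon>0$,
$$\Prob\bigl(|\hat f(z_*)-f(z_*)|>\epsilon\bigr)\le C\,\Theta_n(\epsilon).$$
Conversely, $R_n(\epsilon)\ge c\,\Theta_n(\epsilon)$ for $0<\epsilon\le\epsilon_0$. The positive constants $c,C$ depend only on $N,s,m,\Lambda$, and $\epsilon_0$ depends only on $N,s,\diam\Omega$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Condition on $\Xi$ and $z_*$. If $\beta(z_*)<1$, the bias is at most $C\rho_t(z_*)^s$ by (\ref{E_taylor}), and the noise term is normal with variance at most $\sigma^2\Lambda^2/t$. If $\beta(z_*)=1$, the error is at most $1$. In both cases the error is stochastically dominated by $C_0\beta(z_*)(1+|g|)$, where $g$ is an independent standard normal variable and $C_0\ge1$.

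Given $\eta>0$, take $t=\max(1,\lceil\sigma^2/\eta^2\rceil)$. If $\rho_t\le\eta^{1/s}$, then $\beta\le2\eta$. So (\ref{E_tail}) yields
\begin{equation}\label{E_beta}
\Prob(\beta(z_*)>2\eta)\le D\Bigl(1+\frac{\sigma^2}{\eta^2}\Bigr)\frac{\cov(\eta^{1/s})}{n+1}.
\end{equation}
Apply this with $\eta=\epsilon/(2C_0(1+|g|))$, use (\ref{E_cov}), and integrate in $g$. The integral is finite because $\E(1+|g|)^{2+N/s}<\infty$.

\emph{Lower bound.} We use Assouad's method \cite{Ts}. Fix $\phi\in C_c^\infty(B(0,1/2))$ with $\phi(0)=1$. There is $c_*=c_*(N,s)\in(0,1]$ such that
$$f_\theta:=c_*\delta^s\sum_{j=1}^J\theta_j\,\phi\bigl((\cdot-x_j)/\delta\bigr)\in\Hol^s$$
whenever $\delta\le1$, $\theta\in\{\pm1\}^J$ and the $x_j$ have mutual distances at least $\delta$. Define $\delta$ by $c_*\delta^s=2\epsilon$, and choose $\epsilon_0$ so that $\delta\le\min(1,\diam\Omega)$.

Let $x_0,\dots,x_J$ be a $\delta$-separated subset of $\Omega$ of largest cardinality. Then $J\ge1$ and $J+1\ge\cov(2\delta)$, so $J\ge c\,\cov(\epsilon^{1/s})$ by (\ref{E_cov}). Put
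$$\vartheta=1+\sigma^2/\epsilon^2,\qquad w=\min\{1/J,\ \vartheta/(6n)\}.$$
Let $\mu$ give mass $w$ to each of $x_1,\dots,x_J$ and the remaining mass to $x_0$.

If only the sign $\theta_j$ is changed, the two laws of one observation have Hellinger affinity
$$1-w\bigl(1-e^{-2\epsilon^2/\sigma^2}\bigr)\ge1-\frac{3w}{\vartheta}\ge1-\frac1{2n},$$
where the exponential is read as $0$ if $\sigma=0$. The two laws $P_+,P_-$ of all $n$ observations therefore have affinity at least $1/2$. By Le Cam's inequality, $\int\min(dP_+,dP_-)\ge\frac12(\frac12)^2=\frac18$.

No number is within $\epsilon$ of both $2\epsilon$ and $-2\epsilon$. So, on average over $\theta$, any estimator errs by more than $\epsilon$ at $x_j$ with probability at least $1/16$. Summing over $j$ gives $R_n(\epsilon)\ge Jw/16\ge c\,\Theta_n(\epsilon)$.
\end{proof}

\begin{remark}
Suppose $\cov(\delta)\le C_\Omega\delta^{-d}$ for $\delta\le1$, and $\sigma=1$. Integrating (\ref{E_beta}) shows that $\hat f$ has $L_q(\mu)$ risk $O(n^{-s/(2s+d)})$ for $q<2+d/s$, uniformly in $\mu$. The lower bound at $\epsilon=\epsilon_0$ shows that no estimator has worst case $L_q(\mu)$ risk smaller than $cn^{-1/q}$. Hence this range of $q$, and the range in Corollary \ref{C_rates}(1), cannot be extended beyond their endpoints.
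\end{remark}

\section{Moving least squares (MLS)}\label{S_MLS}

From now on $\Omega\subset\R^N$. Fix $\Phi\in C^\infty(\R)$ with $0\le\Phi\le1$, with $\Phi\ge c_1>0$ on $[0,1/4]$, and with $\Phi=0$ on $[1,\infty)$. Put
$$\wt(\xi,z):=\Phi(|\xi-z|^2/\delta^2).$$
The MLS approximant at $z$ is the value $p(z)$ of a minimizer $p\in\varPi$ of $\sum_\xi\wt(\xi,z)(p(\xi)-f(\xi))^2$.

Suppose some coefficient vector supported on nodes of positive weight is exact at $z$. Then this value is unique and equals $\sum_\xi b^\star(\xi,z)f(\xi)$, where $b^\star(\cdot,z)$ minimizes $\sum_\xi b_\xi^2/\wt(\xi,z)$ among all such vectors \cite{BoS}. We write $\mathcal{L}(z)=\sum_\xi|b^\star(\xi,z)|$ for the Lebesgue function, and set $\mathcal{L}(z)=\infty$ if there is no such vector.

\subsection{Standard weights on arbitrary sets}
The method of \cite{HRW}, without modification, is stable at most points of any set.

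\begin{proposition}\label{P_plain}
Let $\Omega\subset\R^N$ be bounded and $\lambda>0$. Among any $n+1$ points of $\Omega$, at most $CM(\cov(\delta)+(n+1)\lambda^{-2})$ are points at which the Lebesgue function of the other $n$ exceeds $\lambda$. Consequently, for $n$ independent samples from any $\mu$,
$$\E\,\mu\{\mathcal{L}>\lambda\}\le CM\Bigl(\frac{\cov(\delta)}{n+1}+\frac1{\lambda^2}\Bigr).$$
The constant $C$ depends only on $N$ and $c_1$.
\end{proposition}
\begin{proof}
Partition $\R^N$ into congruent cubes of diameter $\delta/2$. At most $C\cov(\delta)$ of them meet $\Omega$. Let $n_A$ be the number of points within distance $\delta$ of the cube $A$. Then $\sum_An_A\le C(n+1)$.

Let $(x_i)_{i\in I}$ be the points in $A$, and let $H$ be the orthogonal projection of $\R^I$ onto $\{(p(x_i))_{i\in I}:p\in\varPi\}$. Since $\sum_iH_{ii}\le M$, at most $2M$ indices have $H_{ii}>1/2$. For any other index, the coefficients $a_j=H_{ij}/(1-H_{ii})$, $j\ne i$, are exact at $x_i$, and
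$$\sum_{j\ne i}a_j^2=\frac{H_{ii}}{1-H_{ii}}\le2H_{ii}.$$
The minimality of $b^\star$ and the Cauchy--Schwarz inequality give $\mathcal{L}(x_i)^2\le2n_AH_{ii}/c_1$.

Summing over these indices and over all cubes gives $\sum\mathcal{L}(x_i)^2\le CM(n+1)$. This proves the first claim. The second follows by symmetry, as in Theorem \ref{T_main}.
\end{proof}

For $\varPi=\Pol_m$ and $f\in\Hol^s$ with $s\le m+1$, the error at $z$ is at most $C\mathcal{L}(z)\delta^s$. If $\cov(\delta)\le C_\Omega\delta^{-d}$, the choice $\delta=(\lambda^2/n)^{1/d}\le 1$ gives an error of at most $C\lambda^{1+2s/d}n^{-s/d}$, outside an event of probability $C\lambda^{-2}$.

\subsection{Smooth manifolds: basic assumption and a sampling inequality}
We turn to uniform estimates for deterministic nodes. Let $m\ge1$, let $\M\subset\R^N$ be a $d$-dimensional $C^{m+1}$ submanifold, and let $\Omega\subset\M$ be compact.

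\begin{assumption}\label{A_patch}
There are $r_0\in(0,1]$, $B\ge1$ and $\omega\in(0,\pi/2)$ with the following property. For each $z\in\Omega$ there are a linear isometry $U$ from $\R^d$ onto the tangent space at $z$, and a $C^{m+1}$ map $\psi=\psi_z:\{x\in\R^d:|x|<r_0\}\to\M$, such that:
\begin{enumerate}
\item $\psi(0)=z$, $U^T(\psi(x)-z)=x$, and $\|D^j\psi(x)\|\le B$ for $1\le j\le m+1$;
\item the image of $\psi$ contains $\Omega\cap B(z,r_0)$;
\item $\psi$ maps some cone $\{x:|x|<r_0,\ x\cdot e\ge|x|\cos\omega\}$, with $|e|=1$, into $\Omega$.
\end{enumerate}
\end{assumption}

Here $\|D^j\psi\|$ is the norm of a multilinear map. The assumption holds when $\Omega$ is a closed manifold or a compact Lipschitz domain in $\M$. The charts are used only in the proofs.

We write $\partial^\alpha f(z):=\partial^\alpha(f\circ\psi_z)(0)$. For $|\alpha|=1$ and $|\alpha|=2$, these are the components of the Riemannian gradient and Hessian. Let $\|f\|_{C^{m+1}}$ be the supremum of $|\partial^\alpha(f\circ\psi_z)(x)|$ over $z\in\Omega$, $|x|<r_0$ and $|\alpha|\le m+1$. Let $h=\max_{z\in\Omega}\dist(z,\Xi)$ be the Euclidean fill distance of $\Xi\subset\Omega$.

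For a node $\xi\in B(z,r_0)$, put $x_\xi=U^T(\xi-z)$. Then $\xi=\psi(x_\xi)$ and $|x_\xi|\le|\xi-z|$. The next lemma is the classical Euclidean sampling inequality \cite{We}, read in a chart.

\begin{lemma}\label{L_sampling}
There are $\kappa\ge4$ and $C$, depending only on $d,m,B,\omega$, such that the following holds if $\kappa h\le\delta\le r_0/2$. For $z\in\Omega$, $g\in C^{m+1}(\{|x|<r_0\})$ and $|\alpha|\le m+1$,
$$\delta^{|\alpha|}\sup_{|x|<\delta}|\partial^\alpha g|\le C\Bigl(\max_{|\xi-z|\le\delta/2}|g(x_\xi)|+\delta^{m+1}\max_{|\gamma|=m+1}\sup_{|x|<\delta}|\partial^\gamma g|\Bigr).$$
\end{lemma}
\begin{proof}
By Taylor's theorem, it suffices to treat a polynomial $g$ of degree at most $m$. The cone contains the ball $V$ with center $\delta e/(8B)$ and radius $\delta\sin\omega/(8B)$. Scaling and the equivalence of norms in finite dimensions give
$$\delta^{|\alpha|}\sup_{|x|<\delta}|\partial^\alpha g|\le C_1\sup_V|g|.$$
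If $x\in V$, then $\psi(x)\in\Omega$ and $|\psi(x)-z|\le\delta/4$. A node $\xi$ nearest to $\psi(x)$ satisfies $|\xi-z|\le\delta/2$ and $|x_\xi-x|\le h$. Therefore
$$\sup_V|g|\le\max_{|\xi-z|\le\delta/2}|g(x_\xi)|+\frac{\sqrt d\,C_1h}{\delta}\sup_V|g|.$$
Take $\kappa\ge2\sqrt d\,C_1$ and absorb the last term.
\end{proof}

\begin{assumption}\label{A_nodes}
We have $\kappa h\le\delta\le r_0/2$, and every open ball of radius $\delta$ in $\R^N$ contains at most $k$ nodes.
\end{assumption}

The bound $k$ can always be arranged by thinning. If $2\kappa h\le\delta\le r_0/2$, a maximal $\delta/(2\kappa)$-separated subset of $\Xi$ has fill distance at most $\delta/\kappa$. A volume comparison in the chart shows that it satisfies Assumption \ref{A_nodes} with $k=(1+8\kappa B)^d$.

For the rest of this section, constants depend only on $d,m,B,\omega,\Phi$ and $k$. In particular, they do not depend on $N$.

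\subsection{Penalized shape functions}
For $p,q\in\Pol_m$ and $z\in\R^N$, define
\begin{align*}
[p,q]_z&:=\sum_{j=1}^m\frac{1}{(j!)^2}\,D^jp(z)\cdot D^jq(z),\\
\langle p,q\rangle_z&:=\sum_\xi\wt(\xi,z)p(\xi)q(\xi)+\delta^{2m+2}[p,q]_z,
\end{align*}
where the dot is the Frobenius inner product of tensors. Write $[p]_z$ and $\|p\|_z$ for the corresponding seminorms. On the open set where some weight is positive, $\langle\cdot,\cdot\rangle_z$ is an inner product that depends smoothly on $z$. This set contains $\Omega$.

The penalized approximant is
\begin{equation}\label{E_pen}
\mathcal{M}f(z):=p_z(z),\qquad p_z:=\arg\min_{p\in\Pol_m}\ \sum_\xi\wt(\xi,z)(p(\xi)-f(\xi))^2+\delta^{2m+2}[p]_z^2.
\end{equation}
Let $K_z\in\Pol_m$ represent evaluation at $z$, so that $\langle K_z,p\rangle_z=p(z)$ for all $p\in\Pol_m$. The normal equations give
$$\mathcal{M}f(z)=\sum_\xi b(\xi,z)f(\xi),\qquad b(\xi,z):=\wt(\xi,z)K_z(\xi).$$
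By the definition of $K_z$,
\begin{equation}\label{E_defect}
\sum_\xi b(\xi,z)q(\xi)=q(z)-\delta^{2m+2}[K_z,q]_z\qquad(q\in\Pol_m).
\end{equation}

The space $\Pol_m$ never has to be formed. On the nodes of positive weight, define the matrices
$$\mathbf{W}=\mathrm{diag}(\wt(\xi,z)),\qquad \mathbf{G}_{\xi\zeta}=\sum_{j=1}^m\bigl((\xi-z)\cdot(\zeta-z)\bigr)^j,\qquad\mathbf{S}=\mathbf{W}^{-1}+\delta^{-2m-2}\mathbf{G}.$$
The matrix $\mathbf{S}$ is positive definite. Testing (\ref{E_defect}) with the homogeneous polynomials centered at $z$ gives $\sum_\zeta b(\zeta,z)=1$ and
$$\frac{D^jK_z(z)}{j!}=-\delta^{-2m-2}\sum_\zeta b(\zeta,z)(\zeta-z)^{\otimes j}\qquad(1\le j\le m).$$
Inserting this in the Taylor expansion of $K_z(\xi)$ yields $\mathbf{S}\,b(\cdot,z)=K_z(z)\mathbf{1}$. Hence
\begin{equation}\label{E_closed}
b(\cdot,z)=\frac{\mathbf{S}^{-1}\mathbf{1}}{\mathbf{1}^T\mathbf{S}^{-1}\mathbf{1}},\qquad K_z(z)=\frac1{\mathbf{1}^T\mathbf{S}^{-1}\mathbf{1}}.
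\end{equation}
Once the stencil is known, this takes $O(k^2(N+m)+k^3)$ arithmetic operations.

The next lemma replaces the Markov and doubling inequalities assumed in \cite{HRW}. Those inequalities can fail on a smooth manifold when the right side is a supremum norm. The penalty in $\|p\|_z$ restores the estimate that is needed.

\begin{lemma}\label{L_markov}
Let Assumptions \ref{A_patch} and \ref{A_nodes} hold. For $z\in\Omega$, $p,q\in\Pol_m$ and $|\alpha|\le m+1$,
\begin{align}
\sup_{|x|<\delta}|\partial^\alpha(p\circ\psi_z)|&\le C\delta^{-|\alpha|}\|p\|_z,\label{E_M1}\\
\bigl|\partial^\alpha_x[p,q]_{\psi_z(x)}\big|_{x=0}\bigr|&\le C[p]_z[q]_z,\label{E_M2}\\
\bigl|\partial^\alpha_x\langle p,q\rangle_{\psi_z(x)}\big|_{x=0}\bigr|&\le C\delta^{-|\alpha|}\|p\|_z\|q\|_z.\label{E_M3}
\end{align}
\end{lemma}
\begin{proof}
Contracting a tensor with a vector $y$ multiplies its Frobenius norm by at most $|y|$. By Taylor expansion, the Frobenius norms of $D^jp(z+y)$, for $j\ge1$ and $|y|\le B$, are thus at most $C(m,B)[p]_z$. The chain rule now gives (\ref{E_M2}), as well as
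\begin{equation}\label{E_chain}
\sup_{|x|<r_0}|\partial^\gamma(p\circ\psi_z)|\le C[p]_z\qquad(|\gamma|=m+1).
\end{equation}
We also have $\delta^{m+1}[p]_z\le\|p\|_z$, and $|p(\xi)|\le c_1^{-1/2}\|p\|_z$ if $|\xi-z|\le\delta/2$. So Lemma \ref{L_sampling} gives (\ref{E_M1}).

The derivatives $\partial^\alpha\wt(\xi,\cdot)(z)$ vanish unless $|\xi-z|<\delta$, and they are bounded by $C\delta^{-|\alpha|}$. There are at most $k$ such nodes. At each of them, $|p(\xi)|\le C\|p\|_z$ by (\ref{E_M1}), and likewise for $q$. Together with (\ref{E_M2}) and $\delta\le1$, this proves (\ref{E_M3}).
\end{proof}

\subsection{Stability and convergence}

\begin{theorem}\label{T_manifold}
Let Assumptions \ref{A_patch} and \ref{A_nodes} hold. The shape functions $b(\xi,\cdot)$ are $C^\infty$ near $\Omega$, sum to $1$, and vanish outside $B(\xi,\delta)$. For all $z\in\Omega$, $|\alpha|\le m+1$ and $f\in C^{m+1}(\M)$,
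\begin{align}
\sum_{\xi\in\Xi}|\partial^\alpha b(\xi,\cdot)(z)|&\le C\delta^{-|\alpha|},\label{E_stab}\\
|\partial^\alpha(f-\mathcal{M}f)(z)|&\le C\delta^{m+1-|\alpha|}\|f\|_{C^{m+1}}.\label{E_err}
\end{align}
The constant $C$ depends only on $d,m,B,\omega,\Phi$ and $k$.
\end{theorem}
\begin{proof}
The first assertions follow from the construction. Fix $z$, and write $\psi=\psi_z$ and
$$K^{(\alpha)}:=\partial_x^\alpha K_{\psi(x)}\big|_{x=0}\in\Pol_m.$$
Differentiate the identity $\langle K_{\psi(x)},p\rangle_{\psi(x)}=p(\psi(x))$ at $x=0$. By Leibniz' rule, (\ref{E_M1}) and (\ref{E_M3}),
$$|\langle K^{(\alpha)},p\rangle_z|\le C\Bigl(\delta^{-|\alpha|}+\sum_{0\ne\gamma\le\alpha}\delta^{-|\gamma|}\|K^{(\alpha-\gamma)}\|_z\Bigr)\|p\|_z.$$
Taking $p=K^{(\alpha)}$ and using induction on $|\alpha|$, we get
\begin{equation}\label{E_K}
\|K^{(\alpha)}\|_z\le C\delta^{-|\alpha|}.
\end{equation}
By (\ref{E_M1}), $|K^{(\alpha)}(\xi)|\le C\delta^{-|\alpha|}$ for every node in $B(z,\delta)$. Leibniz' rule, applied to $b(\xi,\psi(x))=\wt(\xi,\psi(x))K_{\psi(x)}(\xi)$, proves (\ref{E_stab}).

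For (\ref{E_err}), assume $\|f\|_{C^{m+1}}=1$. Let $T$ be the Taylor polynomial of degree $m$ of $f\circ\psi$ at $0$, and put $q(y)=T(U^T(y-z))$. Then $q\in\Pol_m$ and $q\circ\psi=T$. Since $U$ is an isometry, $[q]_z\le C(d,m)$. By (\ref{E_defect}),
$$(\mathcal{M}f-f)(\psi(x))=\sum_\xi b(\xi,\psi(x))(f-q)(\xi)-\delta^{2m+2}[K_{\psi(x)},q]_{\psi(x)}-(f\circ\psi-T)(x).$$
We apply $\partial^\alpha$ at $x=0$ to each of the three terms.

In the first, only nodes in $B(z,\delta)$ contribute, and there $|f-q|\le C\delta^{m+1}$. So (\ref{E_stab}) gives the required bound. By (\ref{E_M2}) and (\ref{E_K}), the second is at most
$$C\delta^{2m+2}\sum_{\gamma\le\alpha}[K^{(\gamma)}]_z\le C\delta^{m+1}\sum_{\gamma\le\alpha}\|K^{(\gamma)}\|_z\le C\delta^{m+1-|\alpha|}.$$
The third vanishes if $|\alpha|\le m$, and is at most $1$ if $|\alpha|=m+1$.
\end{proof}

With $\delta$ comparable to $h$, the order in (\ref{E_err}) is the best possible, as a bump function supported between the nodes shows.

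\subsection{Recovering the manifold}
The number $K_y(y)$ in (\ref{E_closed}) also locates $\M$. Sublevel sets of global Christoffel--Darboux kernels are a known tool for estimating supports \cite{LPP}. The local, penalized version has the order of accuracy that Aamari and Levrard \cite{AL} obtain by optimizing over tangent planes.

\begin{proposition}
Under Assumptions \ref{A_patch} and \ref{A_nodes}, $K_z(z)\le C$ for $z\in\Omega$. At every $y\in\R^N$ where some weight is positive,
$$\dist(y,\M)\le C\delta^{m+1}K_y(y)^{1/2}.$$
Thus, for $\lambda\ge C$, the set $\{y:K_y(y)\le\lambda\}$ contains $\Omega$ and lies within $C\sqrt\lambda\,\delta^{m+1}$ of $\M$.
\end{proposition}
\begin{proof}
The first bound is (\ref{E_K}), since $K_z(z)=\|K_z\|_z^2$. For the second, choose a node $z\in B(y,\delta)$ and put $x=U^T(y-z)$. Let $e$ be a unit vector with $e\cdot(y-\psi_z(x))=|y-\psi_z(x)|$, and let $T$ be the Taylor polynomial of degree $m$ of $\psi_z$ at $0$. Define $p\in\Pol_m$ by
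$$p(y'):=e\cdot\bigl(y'-T(U^T(y'-z))\bigr).$$
Then $[p]_y\le C$, and $|p|\le C\delta^{m+1}$ on $\Omega\cap B(z,2\delta)$. Hence $\|p\|_y\le C\delta^{m+1}$, and
$$|y-\psi_z(x)|-C\delta^{m+1}\le p(y)\le K_y(y)^{1/2}\|p\|_y\le C\delta^{m+1}K_y(y)^{1/2}.$$
Finally, $1=\langle K_y,1\rangle_y^2\le kK_y(y)$, which absorbs the term subtracted on the left.
\end{proof}

\section{Application to the unpenalized method on manifolds}\label{S_exact}

In this section $\M$ is $C^\infty$, and $\Omega$ is a closed manifold or a compact Lipschitz domain in $\M$. We take $r_0$ small enough that the charts stay in a compact subset of $\M$. Then Assumption \ref{A_patch} holds to every order, with $B$ depending on the order, and so does Lemma \ref{L_sampling}. We continue to assume that each ball of radius $\delta$ contains at most $k$ nodes. Constants may now depend on $N$, $\M$ and $\Omega$.

\subsection{Analytic manifolds}

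\begin{proposition}\label{P_analytic}
Let $\varPi\subset C^\infty(\M)$ be finite dimensional, and suppose no nonzero element of $\varPi$ vanishes to infinite order at a point of $\Omega$. For each $j\in\N$ there are $\kappa,\delta_0,C>0$ such that, if $\kappa h\le\delta\le\delta_0$, the MLS shape functions $b^\star$ are smooth, exact on $\varPi$, and satisfy (\ref{E_stab}) for $|\alpha|\le j$. If $\varPi=\Pol_m|_\M$, the error bound (\ref{E_err}) holds as well.
\end{proposition}
\begin{proof}
Fix a norm $|\cdot|_\varPi$ on $\varPi$. The set of pairs $(z,p)$ at which $p$ has a nonzero $\ell$-jet is open and increases with $\ell$. These sets cover the compact set $\Omega\times\{|p|_\varPi=1\}$. So there are $\ell\ge\max(j,m)$ and $c>0$ with
$$\max_{|\alpha|\le\ell}|\partial^\alpha p(z)|\ge c|p|_\varPi\qquad(z\in\Omega,\ p\in\varPi).$$
Lemma \ref{L_sampling}, with $\ell$ in place of $m$, gives
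$$c\delta^\ell|p|_\varPi\le C\Bigl(\max_{|\xi-z|\le\delta/2}|p(\xi)|+\delta^{\ell+1}|p|_\varPi\Bigr).$$
For small $\delta$ the last term can be absorbed, so $\delta^\ell|p|_\varPi\le C\max_{|\xi-z|\le\delta/2}|p(\xi)|$.

The form $\sum_\xi\wt(\xi,z)p(\xi)q(\xi)$ is therefore positive definite on $\varPi$. A second use of Lemma \ref{L_sampling} shows that it satisfies (\ref{E_M1}) for $|\alpha|\le\ell+1$, and (\ref{E_M3}) follows as before. The proof of Theorem \ref{T_manifold} now applies with the penalty terms deleted.
\end{proof}

The hypothesis holds for $\Pol_m|_\M$ on every connected real analytic manifold, and so in the algebraic setting of \cite{HRW}. It also holds for finite spans of Laplace--Beltrami eigenfunctions on a connected, closed $C^\infty$ manifold. Indeed, a polynomial in the Laplacian isolates each eigencomponent and preserves vanishing to infinite order, so Aronszajn's unique continuation theorem \cite{Ar} applies.

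\subsection{A counterexample}

\begin{proposition}
There is a closed $C^\infty$ curve $\M\subset\R^2$ with the following properties.
\begin{enumerate}
\item There are quasi-uniform node sets, with fill distances $h_j\to0$, that admit no reproduction of $\Pol_1$ with radius at most $c\,h_j^{1/3}$ on all of $\M$.
\item For any large fixed $\kappa$, there are quasi-uniform node sets with $h_j\to0$, and radii $\delta_j$ comparable to $\kappa h_j$, for which the MLS approximants of degree one to $f(x,y)=x^2$ are unbounded.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\chi$ be smooth, with $0\le\chi\le1$, and positive exactly on $(-1,1)$. For $j\ge2$ put $x_j=2^{-j}$ and $\eta_j=8^{-j}$. The function
$$\varphi(x):=\sum_{j\ge2}e^{-1/\eta_j}\chi\bigl((x-x_j)/\eta_j\bigr)$$
is $C^\infty$. Let $\M$ be a smooth closed curve that coincides with the graph of $\varphi$ in the square $(-1,1)^2$, and let $z_j=(x_j,\varphi(x_j))$.

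Place nodes on the graph over the abscissae $x_j+(4i+2)\eta_j$, $i\in\mathbb{Z}$, and continue with comparable spacing around $\M$. Then $h_j$ is comparable to $\eta_j$. All nodes within distance $2^{-j-2}=\eta_j^{1/3}/4$ of $z_j$ lie on the axis $y=0$. The polynomial $y$ vanishes at these nodes but not at $z_j$. This proves (1).

For (2), let $\delta_j=\kappa\eta_j$ with $\kappa\ge5$, and let $j$ be large. The nodes of positive weight at $z_j$ lie on the axis, and there are at least two of them. Let $\ell(x)$ be the weighted least squares line for $x^2$ on these nodes, and put $r(x)=x^2-\ell(x)$. The weighted mean of $r$ is zero. If $r$ vanished at both points $x_j\pm\eta_j$, it would be positive at every node of the stencil. So $r$ is nonzero at one of these two points.

Add one node $(x_*,\varphi(x_*))$, with $|x_*-x_j|<\eta_j$ and $x_*$ near that point. The nodes remain quasi-uniform, with constants independent of $x_*$. The least squares polynomial is now $\ell(x)+r(x_*)\,y/\varphi(x_*)$, and its value at $z_j$ is
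$$\ell(x_j)+r(x_*)\frac{\varphi(x_j)}{\varphi(x_*)}.$$
This is unbounded as $x_*$ approaches the chosen point. Choose $x_*$ so that its modulus exceeds $j$.
\end{proof}

\subsection{Truncated singular value decomposition}
The implementation in \cite{HRW} discards small singular values. We show that this protects it on every smooth manifold.

For $p=\sum_{|\gamma|\le m}c_\gamma((\cdot-z)/\delta)^\gamma$, let $\mathbf{P}c$ be the vector of values of $p$ at the nodes in $B(z,\delta)$. Let $\sigma_1$ be the largest singular value of $\mathbf{P}$. For $0<\tau<1$, let $V_z\subset\Pol_m$ be spanned by the right singular vectors whose singular values exceed $\tau\sigma_1$. Let $\mathcal{M}^\tau f(z)$ be the MLS approximant at $z$ from the space $V_z$.

\begin{proposition}
For each integer $\ell\ge m+1$ there are $\kappa,C_\ell,C$ such that the following holds. If $\kappa h\le\delta\le r_0/2$ and $C_\ell\delta^{\ell-m}\le\tau<1$, then for all $z\in\Omega$,
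$$|\mathcal{M}^\tau f(z)|\le C\max_\Xi|f|,\qquad|f(z)-\mathcal{M}^\tau f(z)|\le C(\delta^{m+1}+\tau)\|f\|_{C^{m+1}}.$$
\end{proposition}
\begin{proof}
We have $[p]_z\le C\delta^{-m}|c|$, and (\ref{E_chain}) holds for derivatives of order $\ell$. Lemma \ref{L_sampling}, with $\ell$ in place of $m+1$, gives
\begin{equation}\label{E_svd}
\sup_{\Omega\cap B(z,\delta)}|p|\le C_2\Bigl(\max_{|\xi-z|\le\delta/2}|p(\xi)|+\delta^{\ell-m}|c|\Bigr).
\end{equation}
If $B(z,\delta)$ contains $k_z$ nodes, then $\sqrt{k_z}\le\sigma_1\le C$. This is because $\mathbf{P}$ has a column of ones and all its entries have modulus at most $1$.

For $p\in V_z$ we have $|c|\le|\mathbf{P}c|/(\tau\sigma_1)\le\tau^{-1}\sup_{\Omega\cap B(z,\delta)}|p|$. With $C_\ell=2C_2$, the last term of (\ref{E_svd}) can be absorbed. Thus $|p(z)|^2\le C\sum_\xi\wt(\xi,z)p(\xi)^2$ on $V_z$. The least squares fit is an orthogonal projection for this weighted sum, so the first bound follows.

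If $c$ is orthogonal to the retained singular vectors, then $|\mathbf{P}c|\le\tau\sigma_1|c|$. So (\ref{E_svd}) gives $\sup_{\Omega\cap B(z,\delta)}|p|\le C\tau|c|$. The polynomial $q$ from the proof of Theorem \ref{T_manifold} has coefficient norm at most $C\|f\|_{C^{m+1}}$. Its component in $V_z$ therefore approximates $f$ on $\Omega\cap B(z,\delta)$ to within $C(\delta^{m+1}+\tau)\|f\|_{C^{m+1}}$. The method is stable, local and exact on $V_z$, which gives the second bound.
\end{proof}

Taking $\ell=2m+2$ and $\tau=\delta^{m+1}$, with $\delta$ small, gives the full order of convergence. With a fixed threshold and small $\delta$, the bound has that order until it reaches the level $\tau$.

\end{document}
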